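\documentclass[a4paper,twoside,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\usepackage[a4paper,centering]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\filcenter\scshape\large}{\thesection.\;}{0em}{}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.\;}{0em}{}[.]
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dm}{\,d\mu_{\bar g}}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof of Uniqueness for Weak Normalised Ricci Flows on Closed Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
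\maketitle

\begin{abstract}
We give an elementary proof of Borer's theorem that an admissible weak solution of the normalised Ricci flow on a closed surface, with initial data of class $H^2$, is the classical solution. One sequence of smooth test functions shows that the $L^1$-contraction principle of nonlinear diffusion holds, up to an exponential factor, for the area densities of any two weak solutions. This also gives uniqueness for data of class $H^1$, which Borer left as a question.
\end{abstract}

\section{Introduction}
We study weak solutions of the normalised Ricci flow on a smooth, closed, connected surface $M$. For smooth initial metrics the flow exists for all time and converges, by the work of Hamilton \cite{Ham88} and Chow \cite{Cho91}. Struwe \cite{Str02} treated initial data of class $H^2$.

Borer \cite{Bor16} proved that Struwe's solution is the only one in a natural energy class of weak solutions, recalled in Definition~\ref{adSol} below. Her proof tests the equation with a weighted negative part of the difference of the two solutions. This produces three error terms, which are absorbed for short times by means of the Gagliardo--Nirenberg and Trudinger--Moser inequalities and the higher regularity of Struwe's solution. Conservation of volume and a continuation argument complete the proof.

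Here we compare the area densities $\e^{2u}$, $\e^{2v}$ of two solutions instead of the conformal factors $u$, $v$. Up to a factor depending only on time, the difference of the densities has time derivative $\Delta(u-v)$, and it has the same sign as $u-v$. Testing with an approximation of this sign gives uniqueness on the whole time interval at once, and none of the ingredients just listed is needed. The two solutions play the same role, so the argument also answers the question in \cite{Bor16} about uniqueness for data of class $H^1$.

The underlying idea is classical. It is the $L^1$-contraction principle for nonlinear diffusion equations, a form of Kato's inequality \cite{Kat72}; see V\'azquez \cite{Vaz07}, or \cite[Theorem 3.2]{PQRV14} for an equation with a logarithmic nonlinearity. For smooth Ricci flows on surfaces, estimates of this type were used by Topping \cite{Top15}. Uniqueness for very rough initial data was shown by Richard \cite{Ric12} and by Topping and Yin \cite{TopYin24}. These three papers concern flows which are smooth for $t>0$, and this is not known a priori for the weak solutions considered here. Our contribution is to show that the principle applies directly to Borer's class, without regularity theory and without enlarging the set of test functions.

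In Sections~\ref{CS} and~\ref{WS} we introduce classical and weak solutions and state the theorem. Section~\ref{PR} contains its proof. The two textbook facts on Sobolev functions on which it rests are stated in the appendix.

\section{Classical Solutions of the Normalised Flow}\label{CS}
Let $g_0=\e^{2u_0}\bar g$, where $\bar g$ is a smooth metric on $M$ of constant Gauss curvature $\bar K$ and both metrics have volume one. Gradients, Laplacians and function spaces always refer to $\bar g$. For $g(t)=\e^{2u(t)}\bar g$ the normalised Ricci flow $\partial_tg=2(\bar K-K_g)g$ takes the form
\begin{equation}\label{RF}
\e^{2u}\partial_tu=\Delta u+\bar K(\e^{2u}-1),\qquad u(0)=u_0.
\end{equation}
From now on we only work with \eqref{RF}, and the normalisation of the volume will play no role. We fix $0<T<\infty$, write $Q_\tau:=(0,\tau)\times M$, and abbreviate $L^p((0,T);H^k(M))$ by $L^p_tH^k_x$ and $H^1((0,T);H^1(M))$ by $H^1_tH^1_x$.

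\begin{theorem}[Struwe, \cite{Str02}]\label{Struwe}
If $g_0=\e^{2u_0}\bar g$ is as above and $u_0\in H^2(M)$, then \eqref{RF} has a global solution $u$ which is smooth for $t>0$ and which for every $T$ belongs to
\[U_T:=L^\infty_tH^2_x\cap L^2_tH^3_x\cap H^1_tH^1_x.\]
\end{theorem}

As in \cite{Bor16}, we call $u$ the \emph{reference solution}. We quote its existence only because it appears in the statement of Borer's theorem.

\section{Weak Solutions of the Normalised Flow}\label{WS}
The following is Borer's definition, except that we allow more general initial data.

\begin{definition}\label{adSol}
Let $u_0\in H^1(M)$ with $\e^{2u_0}\in L^1(M)$. A function $v\in V_T:=L^\infty_tH^1_x$ is an \emph{admissible weak solution} of \eqref{RF} with initial data $u_0$ if
\begin{enumerate}
\item[(i)] $v$ has a weak time derivative $\partial_tv\in L^1_{\mathrm{loc}}(Q_T)$, and $\e^v\partial_tv\in L^2(Q_T)$;
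\item[(ii)] $v(0)=u_0$ as an $L^1$-trace, that is, $v(t)\to u_0$ in $L^1(M)$ as $t\downarrow0$ outside a null set of times;
\item[(iii)] for all $\varphi\in C^\infty_c(Q_T)$ we have
\begin{equation}\label{weak}
\int_{Q_T}\e^{2v}\partial_tv\,\varphi\dm dt=\int_{Q_T}\left(-\langle\nabla v,\nabla\varphi\rangle+\bar K(\e^{2v}-1)\varphi\right)\dm dt.
\end{equation}
\end{enumerate}
\end{definition}

\begin{remark}
The condition $\e^{2u_0}\in L^1(M)$ just says that $g_0$ has finite volume. It is no restriction: it is obvious for $u_0\in H^2(M)\subset L^\infty(M)$, and by Trudinger's inequality \cite{Tru67} it holds for every $u_0\in H^1(M)$.
\end{remark}

The second assertion of the next theorem is the main result of \cite{Bor16}.

\begin{theorem}\label{HT}
Any two admissible weak solutions of \eqref{RF} with the same initial data $u_0$ agree almost everywhere on $Q_T$. If $u_0\in H^2(M)$, then every admissible weak solution with initial data $u_0$ agrees almost everywhere with the reference solution.
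\end{theorem}

We first note what (i) and (ii) say about the area density. In particular, all terms in \eqref{weak} are integrable.

\begin{lemma}[The area density]\label{density}
Let $v$ be an admissible weak solution with initial data $u_0$. After changing $v$ on a null set, for almost every $x\in M$ the function $\e^{2v(\cdot,x)}$ extends to an absolutely continuous function on $[0,T]$ with value $\e^{2u_0(x)}$ at $t=0$. Moreover, $\e^{2v}$ and $\partial_t\e^{2v}=2\e^{2v}\partial_tv$ belong to $L^1(Q_T)$.
\end{lemma}

\begin{proof}
Take the representative of $v\in W^{1,1}_{\mathrm{loc}}(Q_T)$ from Appendix~\ref{ACL} and let $f:=\e^v$. For almost every $x$, the function $f(\cdot,x)$ is locally absolutely continuous on $(0,T)$, and by (i) and Fubini's theorem its derivative $\partial_tf=\e^v\partial_tv$ lies in $L^2(0,T)$. So it extends to an absolutely continuous function on $[0,T]$. By (ii) we have $v(t_j)\to u_0$ almost everywhere along some sequence $t_j\downarrow0$, whence $f(0)=\e^{u_0}$. It follows that
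\[\|f(t)\|_{L^2(M)}\le\|\e^{u_0}\|_{L^2(M)}+\sqrt T\,\|\partial_tf\|_{L^2(Q_T)},\qquad 0\le t\le T.\]
Thus $f$ and $\partial_tf$ lie in $L^2(Q_T)$, and $\e^{2v}=f^2$ has the stated properties.
\end{proof}

\section{Proof of Theorem \ref{HT}}\label{PR}
We always use the representatives provided by Lemma~\ref{density}. The theorem is a consequence of the following estimate.

\begin{proposition}\label{contraction}
Let $u$ and $v$ be admissible weak solutions of \eqref{RF} with initial data $u_0$ and $v_0$. Then for every $\tau\in(0,T)$ we have
\begin{equation}\label{L1}
\int_M|\e^{2u(\tau)}-\e^{2v(\tau)}|\dm\le\e^{2\bar K\tau}\int_M|\e^{2u_0}-\e^{2v_0}|\dm.
\end{equation}
\end{proposition}

\begin{remark}
As in \cite{Vaz07,PQRV14}, we test with a monotone approximation of the sign of $u-v$. We smooth $u-v$ before composing, so that the test functions are those of Definition~\ref{adSol} and a single passage to the limit suffices.
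\end{remark}

\begin{proof}[Proof of Proposition \ref{contraction}]
Let
\[w:=u-v,\qquad\rho:=\e^{-2\bar Kt}(\e^{2u}-\e^{2v}).\]
Then $\sgn\rho=\sgn w$, where $\sgn0:=0$, and $\partial_t\rho\in L^1(Q_T)$ by Lemma~\ref{density}. Using the test function $2\e^{-2\bar Kt}\varphi$ in \eqref{weak} for $u$ and for $v$ and subtracting, we get
\begin{equation}\label{diff}
\int_{Q_\tau}\partial_t\rho\;\varphi\dm dt=-2\int_{Q_\tau}\e^{-2\bar Kt}\langle\nabla w,\nabla\varphi\rangle\dm dt\qquad\text{for all }\varphi\in C^\infty_c(Q_\tau).
\end{equation}

By density (Appendix~\ref{DENS}), for each integer $k\ge1$ there is $\psi_k\in C^\infty_c(Q_\tau)$ with
\[\psi_k=kw+r_k,\qquad\int_{Q_\tau}\left(r_k^2+|\nabla r_k|^2\right)\dm dt\le\frac1{k^2}.\]
We set $\varphi_k:=\tanh\psi_k$. Then $|\varphi_k|\le1$, and $\varphi_k\in C^\infty_c(Q_\tau)$ because $\tanh0=0$. Since $\sum_kr_k^2$ is integrable, $r_k\to0$ almost everywhere, and therefore
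\[\varphi_k=\tanh(kw+r_k)\to\sgn w=\sgn\rho\qquad\text{almost everywhere on }Q_\tau.\]
Since $0\le\tanh'\le1$, we also have
\[-\langle\nabla w,\nabla\varphi_k\rangle=-\tanh'(\psi_k)\left(k|\nabla w|^2+\langle\nabla w,\nabla r_k\rangle\right)\le|\nabla w|\,|\nabla r_k|.\]
So for $\varphi=\varphi_k$ the right-hand side of \eqref{diff} is at most $2\e^{2|\bar K|T}\|\nabla w\|_{L^2(Q_T)}/k$. Letting $k\to\infty$, we obtain by dominated convergence
\begin{equation}\label{sign}
\int_{Q_\tau}\partial_t\rho\,\sgn\rho\dm dt\le0.
\end{equation}

If $h$ is absolutely continuous on $[0,\tau]$, then so is $|h|$, and $|h|'=h'\sgn h$ wherever both derivatives exist in $(0,\tau)$; at a zero of $h$ this holds because $|h|$ has a minimum there. By Lemma~\ref{density} this applies to $h=\rho(\cdot,x)$ for almost every $x$. Integrating first in $t$, we see that \eqref{sign} reads
\[\int_M|\rho(\tau)|\dm-\int_M|\rho(0)|\dm\le0,\]
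which is \eqref{L1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HT}]
If $u$ and $v$ have the same initial data, the right-hand side of \eqref{L1} vanishes for every $\tau$. Hence $u=v$ almost everywhere on $Q_T$.

It remains to see that for $u_0\in H^2(M)$ the reference solution $u\in U_T\subset V_T$ is admissible. It is bounded, since $H^2(M)\hookrightarrow L^\infty(M)$, and $\partial_tu\in L^2(Q_T)$. This gives (i). Condition (ii) holds because $u\in H^1_tH^1_x\subset C^0([0,T];H^1(M))$ and $u(0)=u_0$. Finally, (iii) follows on multiplying \eqref{RF} by $\varphi$ and integrating by parts on $M$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Absolute Continuity on Lines}\label{ACL}
Every $v\in W^{1,1}_{\mathrm{loc}}(Q_T)$ has a representative such that, for almost every $x\in M$, the function $v(\cdot,x)$ is absolutely continuous on compact subintervals of $(0,T)$ and its derivative equals the weak derivative $\partial_tv(\cdot,x)$ almost everywhere. See \cite[Section 4.9.2]{EvaGar92}, applied in coordinate charts of $M$.

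\subsection{Density of Test Functions}\label{DENS}
The space $C^\infty_c(Q_\tau)$ is dense in $L^2((0,\tau);H^1(M))$. Indeed, finite sums of products $\eta(t)\zeta(x)$ with $\eta\in L^2(0,\tau)$ and $\zeta\in H^1(M)$ are dense in this space, $C^\infty_c((0,\tau))$ is dense in $L^2(0,\tau)$, and $C^\infty(M)$ is dense in $H^1(M)$.

\end{document}
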